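\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\wb}{\mathbf{w}}
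\newcommand{\kp}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\bA}{\beta_{\rm Ab}}
\newcommand{\Ld}{L^2_{\rm div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\title{The distribution of 3D superconductivity for every applied field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ginzburg-Landau functional in a large three dimensional sample of arbitrary smooth shape. For every value of the Ginzburg-Landau parameter and every intensity of the applied field, we prove that the density of the minimizing order parameter and the magnetic induction converge as the size of the sample tends to infinity. The limiting induction is the unique solution of a non-linear magnetostatic problem, and the limiting density is a function of the induction. No value of the field is excluded. The formula covers the Meissner state, the whole mixed phase of type~II materials and the intermediate state of type~I materials. Close to the second critical field, we obtain Abrikosov's law with its demagnetizing correction, for finite as well as for large Ginzburg-Landau parameter. The earlier formula for the density in $3D$ domains requires both a large parameter and a field close to the second critical field.
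\end{abstract}
\maketitle

\section{Introduction}

This paper determines how the Cooper pairs are distributed in a large three dimensional superconductor, whatever the material, the shape of the sample and the intensity of the applied magnetic field. Kachmar and Nasrallah \cite{KN} answered this question close to the second critical field, in the limit where the Ginzburg-Landau parameter $\kp$ tends to infinity. In that limit the sample hardly alters the applied field, and the pairs are evenly spread. Here $\kp$ is any positive number. The sample then bends the field lines, and the distribution of the pairs is governed by a non-local problem.

Let $H>0$ be the intensity of the applied field. Physics predicts the following picture for a large sample (cf. \cite{Ab, dG, LL}):
\begin{itemize}
\item A weak field is expelled. This is the Meissner state.
\item If $\kp>1/\sqrt2$ (type~II), a stronger field enters along vortex lines. This mixed phase persists up to the second critical field $H_{C_2}=\kp$.
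\item If $\kp<1/\sqrt2$ (type~I), a stronger field splits the sample into fine normal and superconducting domains. This intermediate state persists up to $H=1/\sqrt2$.
\item In all cases the sample behaves like a magnetic medium with a non-linear constitutive law, and its shape matters through the demagnetizing field.
\end{itemize}
Most rigorous results on the bulk concern the limit $\kp\to\infty$. See \cite{AS, SS} and the monographs \cite{FH-b, SS-b} for planar domains, and \cite{BJOS, FK, FKP, RSS} for three dimensional ones. In particular, a macroscopic model for fields of the order of the first critical field is derived in \cite{BJOS}. For fixed $\kp$, the phase diagram and Abrikosov's solutions have been analyzed among lattice periodic planar configurations \cite{Du, TS}. The domain patterns in type~I plates are studied in \cite{CGOS, COS}. We know of no earlier derivation of the macroscopic picture for a general sample and all values of $\kp$ and $H$.

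Throughout, $\Omega\subset\R^3$ is a {\bf bounded open} set with a {\bf smooth boundary}, and the sample occupies $L\Omega$, where $L>0$. The energy of an order parameter $\psi$ and a magnetic potential $\Ab$ is
\begin{equation}\label{eq:GL}
\mathcal E_L(\psi,\Ab)=\int_{L\Omega}\Big(|(\nabla-i\kp H\Ab)\psi|^2-\kp^2|\psi|^2+\frac{\kp^2}2|\psi|^4\Big)dx+\kp^2H^2\int_{\R^3}|\curl\Ab-\eb_3|^2\,dx\,.
\end{equation}
Here $\eb_3=(0,0,1)=\curl\Fb$ with $\Fb(x)=(-x_2/2,x_1/2,0)$. The ground state energy is
\[
E_{\rm g.st}(\kp,H,L)=\inf\big\{\mathcal E_L(\psi,\Ab)~:~\psi\in H^1(L\Omega;\Cb),\ \Ab-\Fb\in\dot H^1(\R^3;\R^3)\big\}\,,
\]
where $\dot H^1$ is the homogeneous Sobolev space. The infimum is attained, and every minimizer satisfies $|\psi|\leq1$ (cf. \cite{FH-b}).

The formula in \cite{KN} states that, if $L=1$, $\kp\to\infty$ and $\kp^{-9/26}\ll1-H/\kp\ll1$, then minimizers satisfy
\begin{equation}\label{eq:KN}
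\frac1{|D|}\int_D|\psi|^2\,dx=\big(-2E_{\rm Ab}+o(1)\big)\Big(1-\frac H\kp\Big)
\end{equation}
on open sets $D\subset\Omega$ with $|\partial D|=0$. The Abrikosov constant $E_{\rm Ab}\in[-\frac12,0)$ is recalled in Theorem~\ref{thm:Ab}. The planar version of \eqref{eq:KN} is due to Kachmar \cite{Ka}. For planar domains, $\kp\to\infty$ and $H=b\kp$ with $0<b<1$, Helffer and Kachmar \cite{HK} expressed the limiting density through the derivative of a bulk energy $g(b)$. Their formula leaves out the values of $b$, at most countably many, at which that derivative may fail to exist.

Our results involve the free energy of a planar superconductor with prescribed mean induction. By a {\it cell} we mean a triple $(K,u,a)$, where $K\subset\R^2$ is an open square of any size, $u\in H^1_0(K;\Cb)$ and $a\in H^1(K;\R^2)$. Writing $\av{\cdot}$ for the average over $K$, we define for $B\in\R$
\begin{equation}\label{eq:f}
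f(B)=\inf\Big\{\Big\langle|(\nabla-ia)u|^2-\kp^2|u|^2+\frac{\kp^2}2|u|^4+(\curl a)^2\Big\rangle~:~(K,u,a)\text{ a cell},\ \av{\curl a}=B\Big\}\,.
\end{equation}
No lattice structure is imposed. We also set
\[
H_*=\max\big(\kp,1/\sqrt2\big)\,.
\]

\begin{thm}\label{thm:f}{\bf[Equation of state]}
Let $\kp>0$.
\begin{enumerate}
\item The function $f$ is even and convex, $f'(0^+)>0$, and $s\mapsto f(\sqrt s)$ is concave on $[0,\infty)$. In particular, $f$ is continuously differentiable on $(0,\infty)$.
\item We have $f(B)\leq B^2$, with equality if and only if $|B|\geq\kp H_*$. If $\kp\leq1/\sqrt2$, then $f(B)=B^2-(\kp/\sqrt2-|B|)_+^2$.
\item The function
\begin{equation}\label{eq:rho}
\varrho(B)=\frac{Bf'(B)-2f(B)}{\kp^2}\quad(B>0)\,,\qquad\varrho(0)=1\,,
\end{equation}
is continuous and non-increasing on $[0,\infty)$, and it vanishes exactly on $[\kp H_*,\infty)$.
\end{enumerate}
\end{thm}

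Let $\Ld$ be the space of divergence free fields in $L^2(\R^3;\R^3)$. The macroscopic energy is
\begin{equation}\label{eq:I}
\mathcal I(\Bb)=\int_\Omega\big(f(|\Bb|)-|\Bb|^2\big)\,dx+\int_{\R^3}|\Bb-\kp H\eb_3|^2\,dx\,,\qquad\Bb\in\kp H\eb_3+\Ld\,.
\end{equation}
This functional is convex, but in general not strictly convex. Indeed, $f$ has an affine piece when $\kp\leq1/\sqrt2$, and a first order transition between two vortex patterns would produce one when $\kp>1/\sqrt2$. Nevertheless, we have:

\begin{thm}\label{thm:unique}{\bf[Uniqueness of the induction]}
For all $\kp>0$ and $H>0$, the functional $\mathcal I$ has exactly one minimizer $\Bb_*$ in $\kp H\eb_3+\Ld$.
\end{thm}

This is a property of bounded three dimensional samples. For an infinite cylinder parallel to the field, the corresponding energy is $\int(f(B)-2\kp HB)\,dx$. If $\kp\leq1/\sqrt2=H$, every function $B$ with values in $[0,\kp H]$ minimizes it.

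To a configuration $(\psi_L,\Ab_L)$ we attach the rescaled density, induction and momentum
\begin{equation}\label{eq:resc}
\rho_L(x)=|\psi_L(Lx)|^2,\quad\Bb_L(x)=\kp H(\curl\Ab_L)(Lx),\quad\pb_L(x)=\big((\nabla-i\kp H\Ab_L)\psi_L\big)(Lx)\,.
\end{equation}
The main result of the paper is the following.

\begin{thm}\label{thm:main}{\bf[Distribution of the density]}
Fix $\kp>0$ and $H>0$. As $L\to\infty$,
\begin{equation}\label{eq:energy}
E_{\rm g.st}(\kp,H,L)=L^3\,\mathcal I(\Bb_*)+o(L^3)\,.
\end{equation}
Let $(\psi_L,\Ab_L)$ be minimizers of \eqref{eq:GL}, or any configurations with energy $E_{\rm g.st}(\kp,H,L)+o(L^3)$. Then:
\begin{enumerate}
\item $\Bb_L-\Bb_*\rightharpoonup0$ weakly in $L^2(\R^3)$\,;
\item for every measurable set $D\subset\Omega$,
\begin{equation}\label{eq:main}
\lim_{L\to\infty}\frac1{L^3}\int_{LD}|\psi_L|^2\,dx=\int_D\varrho\big(|\Bb_*(x)|\big)\,dx\,;
\end{equation}
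\item $\Bb_*\cdot\pb_L\to0$ and $\Bb_*\times\Bb_L\to0$ strongly in $L^1(\Omega)$\,;
\item the limiting density $\varrho(|\Bb_*|)$ vanishes a.e. in $\Omega$ if and only if $H\geq H_*$.
\end{enumerate}
\end{thm}

Item (3) says that the microscopic pattern, be it made of vortices or of normal domains, is asymptotically invariant along the field lines of $\Bb_*$. Item (4) identifies the field at which bulk superconductivity disappears, for every material and independently of the shape.

Close to the second critical field the density can be computed further, and we may let all three parameters vary at once.

\begin{assumption}\label{assump}
The triple $(\kp,H,L)$ runs through a sequence along which
\begin{itemize}
\item $\dfrac1{2\kp^2}\to\theta_*$ for some $\theta_*\in[0,1)$\,;
\item $(\kp L)^{-1/2}\ll1-\dfrac H\kp\ll1$\,.
\end{itemize}
\end{assumption}

Let $\bA=-1/(2E_{\rm Ab})$, and let $\mathcal N$ be the Fourier multiplier on $L^2(\R^3)$ with symbol $\xi_3^2/|\xi|^2$. Functions on $\Omega$ are extended by zero. Being coercive and strictly convex, the functional
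\begin{equation}\label{eq:J}
\mathcal J(r)=\int_\Omega\Big(-r+\frac{1-\theta_*}2\,\bA\,r^2+\frac{\theta_*}2\,r\,\mathcal Nr\Big)dx
\end{equation}
has a unique minimizer $r_*$ among the non-negative functions in $L^2(\Omega)$.

\begin{thm}\label{thm:Hc2}{\bf[Abrikosov's law with demagnetization]}
Under Assumption~\ref{assump},
\[
E_{\rm g.st}(\kp,H,L)=L^3(\kp-H)^2\big(\mathcal J(r_*)+o(1)\big)\,,
\]
and the minimizers of \eqref{eq:GL} satisfy, for every measurable set $D\subset\Omega$,
\begin{equation}\label{eq:Hc2}
\frac1{L^3}\int_{LD}|\psi|^2\,dx=\Big(1-\frac H\kp\Big)\Big(\int_Dr_*\,dx+o(1)\Big)\,.
\end{equation}
\end{thm}

If $L=1$ and $\kp\to\infty$, then $\theta_*=0$ and $r_*=-2E_{\rm Ab}$. Thus \eqref{eq:KN} is a special case of \eqref{eq:Hc2}, with the exponent $9/26$ replaced by $1/2$. For finite $\kp$, however, a uniform density is the exception. Let
\[
U_\Omega(x)=-\frac1{4\pi}\int_\Omega\frac{dy}{|x-y|}
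\]
be the Newtonian potential of $\Omega$. Inside an ellipsoid, its Hessian is a constant positive definite matrix of trace one, diagonal in the principal axes (cf. \cite{LL}). The number $n=\partial_3^2U_\Omega\in(0,1)$ is then called the demagnetizing factor.

\begin{corollary}\label{cor:ell}{\bf[Ellipsoids]}
\begin{enumerate}
\item Let $\Omega$ be an ellipsoid with principal axis $\eb_3$. Then $\Bb_*=B\eb_3$ in $\Omega$, where $B=0$ if $2\kp H\leq(1-n)f'(0^+)$, and otherwise $B>0$ is the solution of
\[
nB+\tfrac12(1-n)f'(B)=\kp H\,.
\]
\item In Assumption~\ref{assump}, let $\kp>1/\sqrt2$ be fixed. For every ellipsoid,
\[
r_*=\frac{2\kp^2}{(2\kp^2-1)\bA+n}\,.
\]
Conversely, if $\overline\Omega$ is diffeomorphic to a closed ball and $r_*$ is constant for every orientation of the sample, then $\Omega$ is an ellipsoid.
\end{enumerate}
\end{corollary}

The two formulas in Corollary~\ref{cor:ell} are the ones used in physics (cf. \cite{Ab, CZ}). For $\kp\leq1/\sqrt2$, the first one gives the density $(1-\sqrt2H)/n$ when $1-n\leq\sqrt2H\leq1$. This is the law of Peierls and London for the intermediate state (cf. \cite{LL} and Remark~\ref{rem:typeI}).

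Two points are decisive in the proofs. The first is the differentiability of $f$. As in \cite{HK}, we find the density by differentiating the energy with respect to a parameter. Formula \eqref{eq:rho} is a form of the virial theorem of Doria, Gubernatis and Rainer \cite{DGR}, which they obtained by a dilation. We observe that the dilation makes $f$ concave in $B^2$, while the freedom to redistribute the flux makes it convex in $B$. Together these exclude corners. The second point is Theorem~\ref{thm:unique}. Two minimizers of $\mathcal I$ have the same field lines, and their ratio solves a transport equation along these lines. We treat that equation by the renormalization method of DiPerna and Lions \cite{DL}, whose theory was applied to related degenerate problems in \cite{BCS}. In our case only a weighted difference estimate is available, with a weight that may vanish or jump, and the boundary requires a separate argument.

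We do not determine the arrangement of the vortices in the planes orthogonal to $\Bb_*$, nor a closed form of $f$ for $\kp>1/\sqrt2$. The convexity argument uses that $\kp$ is finite, and it does not settle the differentiability of the function $g$ in \cite{HK}.

The sections are arranged as follows:
\begin{itemize}
\item Section~\ref{sec:lim} recalls the Abrikosov constant, proves Theorem~\ref{thm:f} and derives the optimality conditions for $\mathcal I$.
\item Section~\ref{sec:unique} proves Theorem~\ref{thm:unique}.
\item Section~\ref{sec:en} gives matching bounds on the energy and deduces Theorem~\ref{thm:main}.
\item Section~\ref{sec:l2} proves Theorem~\ref{thm:Hc2} and Corollary~\ref{cor:ell}.
\end{itemize}

\subsection*{Remark on the notation}
We write $h=\kp H$, $K_R=(-R/2,R/2)^2$ and $\Ab_0(x_1,x_2)=(-x_2/2,x_1/2)$. For positive quantities, $p\ll q$ means $p/q\to0$. The letter $C$ stands for constants that are independent of the parameters tending to a limit in the argument at hand. The $L^2$-norm is written $\|\cdot\|$.

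\section{Limiting energies}\label{sec:lim}

\subsection{Planar gauges and the Bogomol'nyi identity}
Let $K$ be a square of side length $R$. We will use three standard facts.
\begin{itemize}
\item[(G1)] Two fields in $H^1(K;\R^2)$ with the same curl differ by $\nabla\varphi$ with $\varphi\in H^2(K)$, and the gauge transformation $u\mapsto e^{i\varphi}u$ preserves $H^1_0(K)$.
\item[(G2)] Every $b\in L^2(K)$ is the curl of a field $\alpha\in H^1(K;\R^2)$ with $\|\alpha\|\leq R\|b\|$. (Rotate the gradient of the solution of the Dirichlet problem.)
\item[(G3)] If $b\in L^2(K)$ has mean zero, then it is the curl of a field in $H^1_0(K;\R^2)$ (cf. \cite{Bog}).
\end{itemize}
Put $\mathcal D_a=(\partial_1-ia_1)+i(\partial_2-ia_2)$. For every cell, integration by parts gives the identity (cf. \cite{Bo})
\begin{equation}\label{eq:Bog}
\int_K|(\nabla-ia)u|^2\,dx=\int_K\big(|\mathcal D_au|^2+(\curl a)|u|^2\big)\,dx\,.
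\end{equation}

\subsection{The Abrikosov constant}
For $b\in(0,1)$ and $R\geq1$, let
\[
m_0(b,R)=\inf_{v\in H^1_0(K_R)}\int_{K_R}\Big(b|(\nabla-i\Ab_0)v|^2-|v|^2+\frac12|v|^4\Big)dx\,.
\]
For $R^2\in2\pi\mathbb N$, let $\mathcal L_R$ be the finite dimensional space of the smooth functions on $\R^2$ such that
\[
\mathcal D_{\Ab_0}v=0\,,\quad v(x_1+R,x_2)=e^{iRx_2/2}v(x)\,,\quad v(x_1,x_2+R)=e^{-iRx_1/2}v(x)\,,
\]
and let $c(R)=\min_{v\in\mathcal L_R}\int_{K_R}(\frac12|v|^4-|v|^2)\,dx$. The next theorem comes from \cite{AS, FK, SS}; see also \cite[Section~2]{KN}. It is needed only in Section~\ref{sec:l2}.

\begin{thm}\label{thm:Ab}
The limit $g(b)=\lim_{R\to\infty}R^{-2}m_0(b,R)$ exists, and $m_0(b,R)\geq g(b)R^2$ for $R\geq1$. There is a constant $E_{\rm Ab}\in[-\frac12,0)$ such that
\[
E_{\rm Ab}=\lim_{b\to1^-}\frac{g(b)}{(1-b)^2}=\lim_{R\to\infty,\ R^2\in2\pi\mathbb N}\frac{c(R)}{R^2}\,.
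\]
\end{thm}

We record two consequences. Optimizing the amplitude in the definition of $c(R)$, we get
\begin{equation}\label{eq:beta}
\min\big\{\av{|v|^4}~:~v\in\mathcal L_R,\ \av{|v|^2}=1\big\}\longrightarrow\bA\quad\text{as }R\to\infty\,.
\end{equation}
Next, test $m_0(1-\delta,R)$ with $\sqrt{\delta/t}\,v$ and use \eqref{eq:Bog}. This gives, for $v\in H^1_0(K_R)$, $\delta\in(0,1)$ and $t>0$,
\begin{equation}\label{eq:red}
\int_{K_R}\Big(\frac t\delta|\mathcal D_{\Ab_0}v|^2-t|v|^2+\frac12|v|^4\Big)dx\geq t^2R^2\,\frac{g(1-\delta)}{\delta^2}\,.
\end{equation}
The inequality is trivially true for $t=0$.

\begin{rem}
On the basis of the Gaussian minorant in \cite{OA}, the preprints \cite{Ch, DS} identify $\bA$ with the value $1.1595\ldots$ of the triangular lattice. Our proofs do not depend on this.
\end{rem}

\subsection{The planar free energy}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
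For a cell, write $b=\curl a$ and $\rho=|u|^2$, and let $e$ be the integrand in \eqref{eq:f}. The map $(u,a)\mapsto(\bar u,-a)$ shows that $f$ is even. Jensen's inequality and the choice $u=0$, $a=B\Ab_0$ give
\begin{equation}\label{eq:f-bnd}
B^2-\frac{\kp^2}2\leq f(B)\leq B^2\,.
\end{equation}
Taking $a=0$ and a cut-off of $u=1$ in a large square, we get $f(0)=-\kp^2/2$.

{\bf Step~1. Convexity.}
Take two cells with mean fields $B_1,B_2$ and mean energies $E_1,E_2$, and let $t\in(0,1)$. Split $K_R$ into two rectangles of areas $tR^2$ and $(1-t)R^2$. Fill the $j$-th rectangle with disjoint copies of the $j$-th cell, leaving out an area $O(R)$. Let $b$ be the field of the cell on each copy, and let $b=B_j$ on the rest of the $j$-th rectangle. The mean of $b$ over $K_R$ is exactly $tB_1+(1-t)B_2$. By (G2), $b=\curl a$ with $a\in H^1(K_R;\R^2)$. By (G1), we may transfer the order parameter of each copy to the gauge $a$. We set $u=0$ outside the copies. This produces a cell with mean energy $tE_1+(1-t)E_2+O(R^{-1})$. Hence $f$ is convex, and thus continuous.

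{\bf Step~2. Concavity in $B^2$.}
For $B>0$, the dilation
\[
(u,a)\mapsto\big(u(\sqrt B\,\cdot),\sqrt B\,a(\sqrt B\,\cdot)\big)
\]
is a bijection from the cells with mean field $1$ onto those with mean field $B$. Therefore, for $s>0$,
\[
\tilde f(s):=f(\sqrt s)=\inf_{\av b=1}\Big(\kp^2\av{\tfrac12\rho^2-\rho}+\sqrt s\,\av{|(\nabla-ia)u|^2}+s\av{b^2}\Big)\,.
\]
As an infimum of concave functions, $\tilde f$ is concave. Since $\av{b^2}\geq1$, the function $\tilde f(s)-s$ is non-decreasing. At each $B>0$, Step~1 gives $f'(B^-)\leq f'(B^+)$, and the concavity of $\tilde f$ gives the reverse inequality. So the convex function $f$ is differentiable, hence $C^1$, on $(0,\infty)$, and
\begin{equation}\label{eq:f'}
\frac{f'(B)}{2B}=\tilde f'(B^2)\geq1\,.
\end{equation}

{\bf Step~3. The normal phase.}
We complete squares, as is done for periodic states in \cite{Du}. Let $\gamma=\min(1,\sqrt2\kp)$. By \eqref{eq:Bog}, a cell with mean field $B\geq0$ satisfies
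\[
\av e+\frac{\kp^2}2\geq\Big\langle\gamma b\rho+\frac{\gamma^2}4(1-\rho)^2+b^2\Big\rangle=\Big\langle\Big(b-\frac\gamma2(1-\rho)\Big)^2\Big\rangle+\gamma B\,.
\]
Thus $f(B)\geq f(0)+\gamma B$, and $f'(0^+)>0$.

If $\kp\leq1/\sqrt2$, this bound reads $f(B)\geq B^2-(\kp/\sqrt2-B)^2$. It is an equality at $B=0$, and also at $B=\kp/\sqrt2$ by \eqref{eq:f-bnd}. Its right side is affine, so by convexity it is an equality in between. For larger $B$ we have $f(B)=B^2$, because $f(B)-B^2$ is non-decreasing and non-positive.

If $\kp>1/\sqrt2$, we use \eqref{eq:Bog} in the form
\[
\av e-B^2=\Big\langle|\mathcal D_au|^2+\Big(b-B+\frac\rho2\Big)^2+(B-\kp^2)\rho+\frac{2\kp^2-1}4\rho^2\Big\rangle\,.
\]
It yields $f(B)=B^2$ for $B\geq\kp^2$. For $0<B<\kp^2$, note that $e^{-B|x|^2/4}$ is annihilated by $\mathcal D_{B\Ab_0}$. Taking $a=B\Ab_0$ and for $u$ a small multiple of this Gaussian, cut off far from the origin, we get $f(B)<B^2$.

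{\bf Step~4. The function $\varrho$.}
For $s>0$ we have $\varrho(\sqrt s)=2\kp^{-2}\big(s\tilde f'(s)-\tilde f(s)\big)$. This is continuous, and it is non-increasing because $\tilde f$ is concave. It tends to $1$ as $s\to0$, since $f'$ is bounded near $0$. By Step~3, $\varrho(B)=0$ for $B\geq\kp H_*$. For $0<B<\kp H_*$, \eqref{eq:f'} gives $\kp^2\varrho(B)\geq2(B^2-f(B))>0$.
\end{proof}

For $\mu>0$, let $f(B,\mu)$ be the infimum in \eqref{eq:f} with the term $-\kp^2|u|^2$ replaced by $-\mu|u|^2$.

\begin{lem}\label{lem:mu}
The function $f(B,\mu)$ is convex in $B$. For every $B\geq0$ it is differentiable in $\mu$, and $\partial_\mu f(B,\kp^2)=-\varrho(B)$.
\end{lem}
\begin{proof}
Let $t=\mu/\kp^2$. The map $(u,a)\mapsto\sqrt t\,(u,a)(\sqrt t\,\cdot)$ shows that $f(B,\mu)=t^2f(B/t)$. Now apply Theorem~\ref{thm:f}.
\end{proof}

\subsection{The macroscopic energy}
For $t\geq0$, let
\[
W(t)=\sup_{B\geq0}\big(2tB-f(B)\big)\,.
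\]
By \eqref{eq:f-bnd}, $t^2\leq W(t)\leq t^2+\kp^2/2$.

\begin{lem}\label{lem:opt}
The functional $\mathcal I$ has a minimizer. A field $\Bb\in h\eb_3+\Ld$ is a minimizer if and only if there is a gradient field $\Hb=\nabla\Phi\in h\eb_3+L^2(\R^3;\R^3)$ such that, almost everywhere,
\begin{equation}\label{eq:law}
\begin{cases}
\Hb=\Bb&\text{outside }\Omega\,,\\
2\Hb=f'(|\Bb|)\,\Bb/|\Bb|&\text{in }\Omega\cap\{\Bb\neq0\}\,,\\
2|\Hb|\leq f'(0^+)&\text{in }\Omega\cap\{\Bb=0\}\,.
\end{cases}
\end{equation}
One and the same $\Hb$ serves for all the minimizers. Each minimizer has the form $\Bb=m\Hb$, where $0\leq m\leq1$, $m=1$ outside $\Omega$, and for a.e. $x\in\Omega$,
\begin{equation}\label{eq:W}
m(x)\big(t^2-|\Hb(x)|^2\big)\leq W(t)-W(|\Hb(x)|)\quad\text{for all }t\geq0\,.
\end{equation}
\end{lem}
\begin{proof}
In $\Omega$, the integrand of $\mathcal I$ is $f(|\Bb|)-2h\eb_3\cdot\Bb+h^2$. Hence $\mathcal I$ is convex, and by \eqref{eq:f-bnd} it is continuous and coercive on $h\eb_3+L^2$. So a minimizer exists. The subdifferential of such an integral functional is computed pointwise. It consists of the fields $2(\Hb-h\eb_3)$ with $\Hb$ as in \eqref{eq:law}. A field $\Bb$ is a minimizer if and only if one of these subgradients is orthogonal to $\Ld$, that is, is a gradient. In that case, if $\Bb'$ is another minimizer, then
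\[
\mathcal I(\Bb')-\mathcal I(\Bb)=0=2\int_{\R^3}(\Hb-h\eb_3)\cdot(\Bb'-\Bb)\,dx\,,
\]
so $2(\Hb-h\eb_3)$ is a subgradient at $\Bb'$ as well.

Let $x\in\Omega$ and $B=|\Bb(x)|$. By \eqref{eq:law}, the supremum defining $W(|\Hb(x)|)$ is attained at $B$. If $B=0$, we set $m(x)=0$, and \eqref{eq:W} holds because $W(|\Hb(x)|)=-f(0)\leq W(t)$. If $B>0$, we set $m=m(x)=2B/f'(B)$, which belongs to $(0,1]$ by \eqref{eq:f'}. Then $B=m|\Hb(x)|$ and $W(|\Hb(x)|)=2m|\Hb(x)|^2-f(B)$. Since $\tilde f$ is concave and $\tilde f'(B^2)=1/m$,
\[
W(t)\geq2mt^2-f(mt)\geq2mt^2-f(B)-\frac{m^2t^2-B^2}m=W(|\Hb(x)|)+m\big(t^2-|\Hb(x)|^2\big)\,.\qedhere
\]
\end{proof}

In physical terms, $\Hb$ is the macroscopic magnetic field and $m$ is the permeability.

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

In this section we fix a field $\Hb=\nabla\Phi$ as in Lemma~\ref{lem:opt}.

\subsection{A weighted difference estimate}

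\begin{lem}\label{lem:diff}
Let $m\Hb$ be a minimizer as in Lemma~\ref{lem:opt}. Let $X$ be a smooth vector field, compactly supported in an open ball $S$ and tangent to $\partial\Omega$, and let $T_t$ be its flow. Then
\[
\int_Sm\,|\Hb\circ T_t-\Hb|^2\,dx\leq Ct^2\qquad(|t|\leq1)\,,
\]
where $C$ depends on $X$ only through $S$ and a bound on $\|X\|_{C^2}$.
\end{lem}
\begin{proof}
All integrals are over $S$. The flow preserves $S$, $\Omega$ and $\R^3\setminus\overline\Omega$. Put
\[
\Hb_t=\Hb\circ T_t\,,\quad\Gb_t=\nabla(\Phi\circ T_t)=(DT_t)^{\top}\Hb_t\,,\quad N(t)=\Big(\int m|\Hb_t-\Hb|^2\Big)^{1/2}.
\]
The fields $\Hb_t$ are bounded in $L^2(S)$, and $DT_t={\rm Id}+tDX+O(t^2)$. The function $\Phi\circ T_t-\Phi$ is in $H^1$ and has compact support in $S$. Since $\ddiv(m\Hb)=0$, we get $\int m\Hb\cdot(\Gb_t-\Hb)=0$. Therefore
\begin{equation}\label{eq:d1}
\int m|\Gb_t-\Hb|^2=\int m\big(|\Gb_t|^2-|\Hb|^2\big)=\int m\big(|\Hb_t|^2-|\Hb|^2\big)+2t\int m\,\Hb_t\cdot DX\,\Hb_t+O(t^2)\,.
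\end{equation}
Define $w\in L^1(S)$ by $w=W(|\Hb|)$ in $\Omega$ and $w=|\Hb|^2$ elsewhere. By \eqref{eq:W} and a change of variables,
\[
\int m\big(|\Hb_t|^2-|\Hb|^2\big)\leq\int(w\circ T_t-w)=\int w\,(\det DT_{-t}-1)=-t\int w\ddiv X+O(t^2)\,.
\]
By the Cauchy-Schwarz inequality,
\[
\Big|\int m\,\Hb_t\cdot DX\,\Hb_t-\int m\,\Hb\cdot DX\,\Hb\Big|\leq CN(t)\,.
\]
Finally, $N(t)^2\leq2\int m|\Gb_t-\Hb|^2+Ct^2$. Combining these estimates with \eqref{eq:d1}, we find
\[
N(t)^2\leq c\,t+C|t|N(t)+Ct^2\,,
\]
with a number $c$ independent of $t$. The linear term cancels when we add the inequalities for $t$ and $-t$. Young's inequality then gives $N(t)^2+N(-t)^2\leq Ct^2$.
\end{proof}

\subsection{Renormalization}
Let $m_1\Hb$ and $m_2\Hb$ be two minimizers. We put
\[
\bar m=m_1+m_2\,,\qquad\sigma=m_1-m_2\,,\qquad s=\sigma/\bar m\,,
\]
with $s=0$ where $\bar m=0$. Then $|s|\leq1$, $|\sigma|\leq\min(1,\bar m)$, $\sigma=0$ outside $\Omega$, and
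\begin{equation}\label{eq:div}
\ddiv(\bar m\Hb)=\ddiv(\sigma\Hb)=0\quad\text{in }\R^3\,.
\end{equation}
Lemma~\ref{lem:diff} holds with the weight $\bar m$. Our goal is to prove that $\sigma\Hb=0$.

\begin{lem}\label{lem:ren}
We have $\ddiv(s\sigma\Hb)=0$ in $\Omega$.
\end{lem}
\begin{proof}
Let $Z\subset\Omega$ be compact. We apply Lemma~\ref{lem:diff} to $X=\zeta\eb$, where $\eb$ is any unit vector and $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $Z$. For small $z\in\R^3$, this gives
\begin{equation}\label{eq:int}
\int_Z\bar m(y)|\Hb(y+z)-\Hb(y)|^2\,dy\leq C_Z|z|^2\,.
\end{equation}
Let $\omega\geq0$ be a smooth function with integral one, supported in the unit ball. Like any non-negative function with bounded second derivatives, it satisfies $|\nabla\omega|^2\leq C\omega$. A subscript $\delta$ will denote convolution with $\omega_\delta=\delta^{-3}\omega(\cdot/\delta)$. Define the smooth functions
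\[
s^\delta=\frac{\sigma_\delta}{\bar m_\delta+\delta}\,,\qquad R^\delta=(\bar m\Hb)_\delta\cdot\nabla s^\delta\,.
\]
We have $|s^\delta|\leq1$, and $s^\delta\to s$ a.e. in $\{\bar m>0\}$ as $\delta\to0$. Hence $(s^\delta)^2(\bar m\Hb)_\delta\to s\sigma\Hb$ in $L^1_{\rm loc}$. By \eqref{eq:div}, the divergence of $(s^\delta)^2(\bar m\Hb)_\delta$ is $2s^\delta R^\delta$. It is thus enough to prove that $R^\delta\to0$ in $L^1_{\rm loc}(\Omega)$.

If $\bar m_\delta(x)=0$, then $R^\delta(x)=0$. Otherwise, put $\Hb^\delta(x)=(\bar m\Hb)_\delta(x)/\bar m_\delta(x)$. At such a point,
\begin{align*}
|R^\delta(x)|&\leq\big|\Hb^\delta(x)\cdot\big(\nabla\sigma_\delta(x)-s^\delta(x)\nabla\bar m_\delta(x)\big)\big|\\
&=\Big|\int\bar m(y)\big(s(y)-s^\delta(x)\big)\big(\Hb^\delta(x)-\Hb(y)\big)\cdot\nabla\omega_\delta(x-y)\,dy\Big|\,,
\end{align*}
because the term containing $\Hb(y)$ integrates to zero by \eqref{eq:div}. Note that $\Hb^\delta(x)$ minimizes
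\[
\xi\mapsto\int\bar m(y)|\Hb(y)-\xi|^2\omega_\delta(x-y)\,dy\,,
\]
and that $|\nabla\omega_\delta|^2\leq C\delta^{-5}\omega_\delta$. The Cauchy-Schwarz inequality therefore gives $|R^\delta|^2\leq Cp^\delta q^\delta$, where
\[
p^\delta(x)=\delta^{-3}\int_{|y-x|<\delta}\bar m(y)|s(y)-s^\delta(x)|^2\,dy\,,\quad q^\delta(x)=\delta^{-2}\int\bar m(y)|\Hb(y)-\Hb(x)|^2\omega_\delta(x-y)\,dy\,.
\]
By \eqref{eq:int}, $q^\delta$ is bounded in $L^1_{\rm loc}(\Omega)$. The functions $p^\delta$ are uniformly bounded. They tend to zero at every common Lebesgue point of $\bar m$, $\sigma$ and $s$, whether or not $\bar m$ vanishes there. So $p^\delta\to0$ in $L^1_{\rm loc}$, and the same follows for $R^\delta$ in $\Omega$.
\end{proof}

\subsection{The flux through the boundary}
By \eqref{eq:div}, the normal component of $\sigma\Hb$ vanishes on $\partial\Omega$ in the weak sense. As we are going to multiply it by $s$, we must rule out oscillations. Let $d(x)=\dist(x,\partial\Omega)$ for $x\in\Omega$.

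\begin{lem}\label{lem:bdry}
We have
\[
\lim_{\tau\to0^+}\frac1\tau\int_{\Omega\cap\{d<\tau\}}|\sigma\Hb\cdot\nabla d|^2\,dx=0\,.
\]
\end{lem}
\begin{proof}
{\bf Step~1. Boundary coordinates.}
Near a boundary point, let $x=\Theta(y,t)$ be normal coordinates. Here $y\in U\subset\R^2$ parametrizes $\partial\Omega$, and $t\in(-2t_0,2t_0)$ is the signed distance to $\partial\Omega$, positive in $\Omega$. Fix $\zeta\in C_c^\infty(U)$. On the slab $\Sigma=\R^2\times(-t_0,t_0)$, define
\[
\Vb=(V',V_3)=\zeta(y)\,(\det D\Theta)\,(D\Theta)^{-1}\,\Hb\circ\Theta\in L^2(\Sigma;\R^3)\,.
\]
We still write $\sigma$ for $\sigma\circ\Theta$, extended by zero to $y\notin U$. Since $V_3=\zeta\,(\det D\Theta)\,(\Hb\cdot\nabla d)\circ\Theta$ for $t>0$, and $\partial\Omega$ is compact, it suffices to prove that
\begin{equation}\label{eq:goal}
\int_{\R^2}|\sigma V_3|^2(y,t)\,dy\leq C\|\Vb\|_{L^2(\R^2\times(0,t))}\quad\text{for a.e. }t\in(0,t_0)\,.
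\end{equation}

We have two pieces of information. By \eqref{eq:div} and Piola's identity, $k:=\ddiv(\sigma\Vb)$ contains only the term in which $\zeta$ is differentiated, so $k\in L^2(\Sigma)$. Next, translations in $y$ are locally the flows of vector fields tangent to $\partial\Omega$. We cut these fields off outside a neighborhood of $\Theta({\rm supp}\,\zeta\times[-t_0,t_0])$ and apply Lemma~\ref{lem:diff}. As $\sigma^2\leq\bar m$ and $\Vb$ is the product of a smooth matrix with $\Hb\circ\Theta$, we get for small $z\in\R^2$
\begin{equation}\label{eq:tan}
\int_\Sigma\sigma(y,t)^2\,|\Vb(y+z,t)-\Vb(y,t)|^2\,dy\,dt\leq C|z|^2\,.
\end{equation}

{\bf Step~2. Proof of \eqref{eq:goal}.}
Now let the subscript $\delta$ denote convolution in $y$ with an even mollifier $\omega_\delta$ on $\R^2$. The function $c_\delta=(\sigma V_3)_\delta$ vanishes for $t<0$, and $\partial_tc_\delta=k_\delta-\ddiv_y(\sigma V')_\delta\in L^2(\Sigma)$. Hence
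\begin{equation}\label{eq:c}
\frac12\int_{\R^2}c_\delta(y,t)^2\,dy=\int_0^t\!\!\int_{\R^2}c_\delta k_\delta-\int_0^t\!\!\int_{\R^2}c_\delta\ddiv_y(\sigma V')_\delta\,.
\end{equation}
The first term on the right is at most $\|k\|\,\|\Vb\|_{L^2(\R^2\times(0,t))}$. For the second one, let $\Gamma_\delta=\omega_\delta*\omega_\delta$. Since $\nabla\Gamma_\delta$ is odd, we have at almost every height
\[
\int_{\R^2}c_\delta\ddiv_y(\sigma V')_\delta\,dy=\frac12\iint\sigma(y)\sigma(\tilde y)\big[V_3(y)V'(\tilde y)-V_3(\tilde y)V'(y)\big]\cdot\nabla\Gamma_\delta(y-\tilde y)\,dy\,d\tilde y\,.
\]
The bracket has modulus at most $2|\Vb(y)|\,|\Vb(\tilde y)-\Vb(y)|$. By \eqref{eq:tan} and the Cauchy-Schwarz inequality, the last term in \eqref{eq:c} is thus bounded by
\[
C\|\Vb\|_{L^2(\R^2\times(0,t))}\int_{\R^2}|z|\,|\nabla\Gamma_\delta(z)|\,dz\,.
\]
The last integral does not depend on $\delta$. Letting $\delta\to0$, we obtain \eqref{eq:goal}.
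\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\eta$ be a smooth non-decreasing function with $\eta=0$ on $[0,\frac12]$ and $\eta=1$ on $[1,\infty)$. We test the equation of Lemma~\ref{lem:ren} with $\eta(d/\tau)\arctan\Phi\in H^1_0(\Omega)$. Since $\nabla\Phi=\Hb$,
\[
\int_\Omega\eta(d/\tau)\,\frac{s\sigma|\Hb|^2}{1+\Phi^2}\,dx\leq\frac C\tau\int_{\Omega\cap\{d<\tau\}}|\sigma\Hb\cdot\nabla d|\,dx\,.
\]
The layer $\Omega\cap\{d<\tau\}$ has volume $O(\tau)$, so the right side tends to zero with $\tau$ by Lemma~\ref{lem:bdry}. As $s\sigma\geq\sigma^2/2$, we conclude that $\sigma\Hb=0$. The two minimizers coincide.
\end{proof}

\section{Energy asymptotics}\label{sec:en}

In this section $\kp$ and $H$ are fixed and $L\to\infty$.

\begin{notation}\label{not:poly}
A field $\kb$ is called {\it polyhedral} if $\kb=\curl\wb$, where $\wb$ is continuous, compactly supported, and affine on each simplex of a locally finite triangulation of $\R^3$. Polyhedral fields are dense in $\Ld$: the curls of test fields are dense, and a test field is the $H^1$-limit of its piecewise affine interpolants. We denote by $U_1,\dots,U_J$ the non-empty intersections of $\Omega$ with the open simplices, and by $\kb_j$ the constant value of $\kb$ in $U_j$.
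\end{notation}

\begin{proposition}\label{prop:ub}
For every $\Bb\in h\eb_3+\Ld$,
\[
\limsup_{L\to\infty}L^{-3}E_{\rm g.st}(\kp,H,L)\leq\mathcal I(\Bb)\,.
\]
\end{proposition}
\begin{proof}
As $\mathcal I$ is continuous, we may assume that $\Bb=h\eb_3+\kb$ with $\kb=\curl\wb$ polyhedral. We start from the normal configuration
\[
\psi=0\,,\qquad h\Ab(x)=h\Fb(x)+L\wb(x/L)\,,
\]
whose energy is $L^3\|\kb\|^2$, and modify it in each set $LU_j$.

{\bf Step~1. A building block.}
Let $\Bb_j=h\eb_3+\kb_j$ and $B_j=|\Bb_j|$. We use positively oriented orthonormal coordinates $(x',x_3)$ in which $\Bb_j=(0,0,B_j)$, and $\Fb$ refers to these coordinates in the rest of the proof. Given $\delta>0$, choose a cell $(K,u,a)$ with mean field $B_j$ and mean energy at most $f(B_j)+\delta$. By (G1) and (G3), we may assume that $a=B_j\Ab_0+\alpha$ with $\alpha\in H^1_0(K;\R^2)$. Then $\av{(\curl\alpha)^2}=\av{(\curl a)^2}-B_j^2$.

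In the box $Q=K\times(0,T)$, let $\eta(x_3)=\min(1,x_3,T-x_3)$ and
\[
\psi_Q=\eta(x_3)u(x')\,,\qquad\ab_Q=\eta(x_3)\big(\alpha(x'),0\big)\,.
\]
Both belong to $H^1_0(Q)$. The two end layers, where $\eta\neq1$, contribute an amount independent of $T$ to the next integral. So we can fix $T$ so large that
\begin{equation}\label{eq:block}
\int_Q\Big(|(\nabla-i(B_j\Fb+\ab_Q))\psi_Q|^2-\kp^2|\psi_Q|^2+\frac{\kp^2}2|\psi_Q|^4+|\curl\ab_Q|^2\Big)dx\leq|Q|\big(f(B_j)-B_j^2+2\delta\big)\,.
\end{equation}

{\bf Step~2. Filling the sample.}
Tile $\R^3$ by translates of $Q$. Since $U_j$ is open and bounded, the tiles contained in $LU_j$ have total volume $L^3|U_j|+o(L^3)$. On such a tile, $h\Ab$ is affine with curl $\Bb_j$. It is therefore the corresponding translate of $B_j\Fb$ plus the gradient of a polynomial $\varphi$. On this tile, we add the translate of $\ab_Q$ to $h\Ab$, and we let $\psi$ be $e^{i\varphi}$ times the translate of $\psi_Q$. The resulting configuration is admissible.

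Since $\int_Q\curl\ab_Q\,dx=0$, each modification changes the energy by exactly the left side of \eqref{eq:block}. Summing over the tiles and over $j$, we get
\[
E_{\rm g.st}(\kp,H,L)\leq L^3\big(\mathcal I(\Bb)+2\delta|\Omega|\big)+o(L^3)\,.
\]
Finally, let $\delta\to0$.
\end{proof}

We turn to the lower bound. Consider a sequence $L\to\infty$ and configurations with $\mathcal E_L(\psi_L,\Ab_L)\leq CL^3$. In the notation \eqref{eq:resc},
\begin{equation}\label{eq:E-resc}
L^{-3}\mathcal E_L(\psi_L,\Ab_L)=\int_\Omega\Big(|\pb_L|^2-\kp^2\rho_L+\frac{\kp^2}2\rho_L^2\Big)dx+\|\Bb_L-h\eb_3\|^2\,.
\end{equation}
Hence $\pb_L$, $\rho_L$ and $\Bb_L-h\eb_3$ are bounded in $L^2$. In $\Omega$, define
\[
\nu_L=|\pb_L|^2+\frac{\kp^2}2\rho_L^2+|\Bb_L|^2\,,\qquad q_L(\xi)=|\xi\cdot\pb_L|^2+|\xi\times\Bb_L|^2\quad(\xi\in\R^3)\,.
\]
Thus $q_L$ is a field of quadratic forms with $0\leq q_L(\xi)\leq|\xi|^2\nu_L$. Along a subsequence,
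\begin{equation}\label{eq:limits}
\begin{aligned}
&\rho_L\rightharpoonup\rho\quad\text{and}\quad\Bb_L-\Bb\rightharpoonup0&&\text{weakly in }L^2\,,\\
&\nu_L\,dx\rightharpoonup\nu\quad\text{and}\quad q_L\,dx\rightharpoonup q&&\text{as measures on }\overline\Omega\,,
\end{aligned}
\end{equation}
where $\Bb\in h\eb_3+\Ld$ and $0\leq q(\xi)\leq|\xi|^2\nu$. Let $\nu_a$ and $q_a$ be the densities of the absolutely continuous parts of $\nu$ and $q$, and let $\nu_s$ be the singular part of $\nu$. The next proposition combines slicing across the field, as in \cite{FK}, with the blow-up method of \cite{FM}.

\begin{proposition}\label{prop:lb}
Suppose that \eqref{eq:limits} holds. At a.e. point of $\Omega$, for all $\mu>0$ and all unit vectors $\eb$,
\begin{equation}\label{eq:local}
\nu_a-q_a(\eb)-\mu\rho\geq f(\Bb\cdot\eb,\mu)\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:lb}
\liminf_{L\to\infty}L^{-3}\mathcal E_L(\psi_L,\Ab_L)\geq\mathcal I(\Bb)+\nu_s(\overline\Omega)+\int_\Omega\big(\nu_a-\kp^2\rho-f(|\Bb|)\big)\,dx\geq\mathcal I(\Bb)\,.
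\end{equation}
\end{proposition}
\begin{proof}
Let $Q$ be an open cube with $\overline Q\subset\Omega$ and with an edge parallel to $\eb$. Let $\chi\in C_c^\infty(Q)$ satisfy $0\leq\chi\leq1$. On almost every section of $LQ$ orthogonal to $\eb$, the function $\chi(\cdot/L)\psi_L$ and the tangential part of $h\Ab_L$ form a cell, whose field is $h\,\eb\cdot\curl\Ab_L$. In the variable $x/L$, the integrand defining $f(\cdot,\mu)$ is, for this cell, at most
\[
\nu_L-q_L(\eb)-\mu\chi^2\rho_L+C_\chi L^{-1}\big(|\pb_L|^2+\rho_L\big)\,.
\]
We average over the sections and use the convexity of $f(\cdot,\mu)$ to get
\[
\frac1{|Q|}\int_Q\big(\nu_L-q_L(\eb)-\mu\chi^2\rho_L\big)\,dx+O(L^{-1})\geq f\Big(\frac1{|Q|}\int_Q\Bb_L\cdot\eb\,dx,\,\mu\Big)\,.
\]
Let $L\to\infty$, recalling that $\nu_L-q_L(\eb)\geq0$, and then let $\chi$ increase to $1$ in $Q$. This yields
\[
\frac{\big(\nu-q(\eb)\big)(\overline Q)}{|Q|}-\frac\mu{|Q|}\int_Q\rho\,dx\geq f\Big(\frac1{|Q|}\int_Q\Bb\cdot\eb\,dx,\,\mu\Big)\,.
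\]
Almost every point of $\Omega$ is a Lebesgue point of $\nu_a$, $q_a$, $\rho$ and $\Bb$ at which $\nu_s$ has density zero. This set of points does not depend on $\eb$ or $\mu$. Shrinking $Q$ around such a point gives \eqref{eq:local}.

The first inequality in \eqref{eq:lb} follows from \eqref{eq:E-resc}, by expanding $|\Bb_L-h\eb_3|^2$ in $\Omega$ and using weak lower semicontinuity outside $\Omega$. The second one follows from \eqref{eq:local} with $\mu=\kp^2$ and $\eb$ chosen so that $\Bb\cdot\eb=|\Bb|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step~1. The energy and the induction.}
Every sequence $L\to\infty$ has a subsequence satisfying \eqref{eq:limits}. By Proposition~\ref{prop:ub} and \eqref{eq:lb}, the limit $\Bb$ minimizes $\mathcal I$, and $L^{-3}\mathcal E_L(\psi_L,\Ab_L)\to\mathcal I(\Bb)$. By Theorem~\ref{thm:unique}, $\Bb=\Bb_*$. This proves \eqref{eq:energy} and item (1). It is enough to prove items (2) and (3) along such subsequences.

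Both inequalities in \eqref{eq:lb} are now equalities. Let $\eb_*=\Bb_*/|\Bb_*|$ where $\Bb_*\neq0$, and $\eb_*=\eb_3$ elsewhere. Using \eqref{eq:local} again, we get
\begin{equation}\label{eq:equal}
\nu_s=0\,,\qquad\nu_a-\kp^2\rho=f(|\Bb_*|)\quad\text{and}\quad q_a(\eb_*)=0\quad\text{a.e. in }\Omega\,.
\end{equation}

{\bf Step~2. The density.}
By \eqref{eq:local} and \eqref{eq:equal}, for a.e. $x\in\Omega$, the function
\[
\mu\mapsto\nu_a(x)-\mu\rho(x)-f(|\Bb_*(x)|,\mu)
\]
is non-negative on $(0,\infty)$ and vanishes at $\mu=\kp^2$. By Lemma~\ref{lem:mu}, it is differentiable there, with derivative $\varrho(|\Bb_*(x)|)-\rho(x)$. Hence $\rho=\varrho(|\Bb_*|)$, which is item (2).

{\bf Step~3. Invariance along the field lines.}
Since $\nu_s=0$, we have $q=q_a\,dx$. Let $\eb:\overline\Omega\to\R^3$ be continuous with $|\eb|\leq1$. As $\xi\mapsto q_L(\xi)^{1/2}$ is a seminorm bounded by $|\xi|\nu_L^{1/2}$,
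\[
\limsup_{L\to\infty}\int_\Omega|\Bb_*|\,q_L(\eb_*)^{1/2}\,dx\leq\|\Bb_*\|_{L^2(\Omega)}\Big(\int_\Omega q_a(\eb)\,dx\Big)^{1/2}+C\big\||\Bb_*|(\eb-\eb_*)\big\|_{L^2(\Omega)}\,.
\]
Let $\eb$ tend to $\eb_*$ almost everywhere. By dominated convergence and \eqref{eq:equal}, the right side tends to zero. This is item (3).

{\bf Step~4. The critical field.}
If $H\geq H_*$, then $f'(h)=2h$, so $\Bb=\Hb=h\eb_3$ satisfies \eqref{eq:law}. Hence $\Bb_*=h\eb_3$, and the density is $\varrho(h)=0$. Conversely, suppose that $\varrho(|\Bb_*|)=0$ a.e. in $\Omega$. Then $|\Bb_*|\geq\kp H_*$ in $\Omega$, and \eqref{eq:law} gives $\Hb=\Bb_*$ in $\R^3$. The square integrable field $\Bb_*-h\eb_3$ is thus both divergence free and a gradient. It vanishes, and so $H\geq H_*$.
\end{proof}

\begin{rem}\label{rem:typeI}{\bf[The intermediate state]}
If $\kp<1/\sqrt2$, then $\varrho(B)=(1-\sqrt2B/\kp)_+$, and this density is a volume fraction. To see it, apply \eqref{eq:lb} to the minimizers with $\kp$ replaced by a nearby value $\kp'$, keeping $h$ and $h\Ab_L$ unchanged. Any limit point $\Lambda$ of $\int_\Omega(\frac12\rho_L^2-\rho_L)\,dx$ satisfies, with obvious notation,
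\[
(\kp'^2-\kp^2)\Lambda\geq\int_\Omega(f_{\kp'}-f_\kp)(|\Bb_*|)\,dx\,.
\]
The explicit formula for $f$ gives $\partial f/\partial(\kp^2)=-\varrho/2$. Letting $\kp'\to\kp$ from both sides, we find $\Lambda=-\frac12\int_\Omega\varrho(|\Bb_*|)\,dx$. Together with \eqref{eq:main}, this gives $\int_\Omega\rho_L(1-\rho_L)\,dx\to0$. Since $0\leq\rho_L\leq1$, the sample separates into a normal part and a perfectly superconducting part.
\end{rem}

\section{The $L^2$-norm near the second critical field}\label{sec:l2}

\subsection{An exact decomposition of the energy}
We work under Assumption~\ref{assump} and put
\[
\ep=1-\frac H\kp\,,\qquad\ell=\kp L\,,\qquad\theta=\frac1{2\kp^2}\,,
\]
so that $\ell^{-1}\ll\ep^2\ll1$ and $\theta\to\theta_*<1$. With $\phi(x)=\psi(x/\kp)$ and $\ab(x)=H\Ab(x/\kp)$, we have $\mathcal E_L(\psi,\Ab)=\kp^{-1}\mathcal G(\phi,\ab)$, where
\[
\mathcal G(\phi,\ab)=\int_{\ell\Omega}\Big(|(\nabla-i\ab)\phi|^2-|\phi|^2+\frac12|\phi|^4\Big)dx+\frac1{2\theta}\|\cb\|^2\,,\qquad\cb=\curl\ab-(1-\ep)\eb_3\,.
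\]
Note that $\kp^{-1}\ep^2\ell^3=L^3(\kp-H)^2$.

Let $\Pi$ be the orthogonal projection onto $\Ld$. By the Fourier transform, every real function $\rho\in L^2(\R^3)$ satisfies
\begin{equation}\label{eq:N}
\int\rho\,\mathcal N\rho\,dx=\|\rho\|^2-\|\Pi(\rho\eb_3)\|^2=\inf_{\kb\in\Ld}\|\kb+\rho\eb_3\|^2\,.
\end{equation}
Let $u\in H^1_0(\ell\Omega)$ and $\rho=|u|^2$, both extended by zero. We apply \eqref{eq:Bog} on horizontal sections, observe that $\int c_3\rho\,dx=\int\cb\cdot\Pi(\rho\eb_3)\,dx$, and complete the square. The result is
\begin{multline}\label{eq:dec}
\mathcal G(u,\ab)=\|\mathcal D_{\ab}u\|^2+\|(\partial_3-ia_3)u\|^2+\frac1{2\theta}\|\cb+\theta\,\Pi(\rho\eb_3)\|^2\\
+\int\Big(-\ep\rho+\frac{1-\theta}2\rho^2+\frac\theta2\,\rho\,\mathcal N\rho\Big)dx\,.
\end{multline}

\subsection{Upper and lower bounds}

\begin{lem}\label{lem:ub2}
Under Assumption~\ref{assump}, $\limsup\ep^{-2}\ell^{-3}\inf\mathcal G\leq\mathcal J(r_*)$.
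\end{lem}
\begin{proof}
We fix the following data:
\begin{itemize}
\item a polyhedral field $\kb=\curl\wb$, as in Notation~\ref{not:poly}\,;
\item a real function $\lambda\in C_c^\infty(U_1\cup\dots\cup U_J)$, and $r=\lambda^2$\,;
\item a function $v\in\mathcal L_R$ with $\av{|v|^2}=1$, and $\beta_v=\av{|v|^4}$\,;
\item a smooth $R\mathbb Z^2$-periodic planar field $\alpha$ with $\curl\alpha=1-|v|^2$.
\end{itemize}
Let $\ab_0(x)=(1-\ep)\Fb(x)+\theta\ep\ell\,\wb(x/\ell)$. In $\ell U_j$, its curl is the constant vector $\Bb_j=(1-\ep)\eb_3+\theta\ep\kb_j$, and
\[
B_j:=|\Bb_j|=1-\ep+\theta\ep\,\kb_j\cdot\eb_3+O(\ep^2)\,,\qquad\Bb_j/B_j=\eb_3+O(\ep)\,.
\]
In positively oriented orthonormal coordinates $(x',x_3)$ with third axis along $\Bb_j$, we have there $\ab_0=B_j(\Ab_0(x'),0)+\nabla\varphi_j$ for a polynomial $\varphi_j$. In $\ell U_j$, we set
\[
\phi=\sqrt\ep\,\lambda(x/\ell)\,e^{i\varphi_j}\,v\big(\sqrt{B_j}\,x'\big)\,,\qquad\ab=\ab_0+\theta\ep\,r(x/\ell)\,B_j^{-1/2}\big(\alpha(\sqrt{B_j}\,x'),0\big)\,.
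\]
Elsewhere we set $\phi=0$ and $\ab=\ab_0$. Below, $r$ and $\kb$ are evaluated at $x/\ell$, and $v$ at $\sqrt{B_j}\,x'$. Uniformly in $\ell U_j$,
\begin{align*}
\cb&=\theta\ep\big(\kb+r(1-|v|^2)\eb_3+o(1)\big)\,,\\
B_j^{-1}\Bb_j\cdot\curl\ab&=1+\ep\big(-1+\theta\,\kb\cdot\eb_3+\theta r(1-|v|^2)+o(1)\big)\,.
\end{align*}
Since $\mathcal D_{\Ab_0}v=0$, we have in the adapted coordinates
\[
|\mathcal D_{\ab}\phi|^2+|(\partial_3-ia_3)\phi|^2\leq C\ep(\ep+\ell^{-1})^2=o(\ep^2)\,.
\]
We apply \eqref{eq:Bog} on the planes orthogonal to $\Bb_j$. Up to $o(\ep^2\ell^3)$, the contribution of $\ell U_j$ to $\mathcal G(\phi,\ab)$ is then
\[
\ep^2\int_{\ell U_j}\Big[\big(-1+\theta\,\kb\cdot\eb_3+\theta r(1-|v|^2)\big)r|v|^2+\frac12r^2|v|^4+\frac\theta2\big|\kb+r(1-|v|^2)\eb_3\big|^2\Big]dx\,.
\]
Outside $\ell\Omega$, the energy density is $\frac\theta2\ep^2|\kb|^2$. As $\ell\to\infty$, the periodic functions $|v|^2$ and $|v|^4$ may be replaced by their means $1$ and $\beta_v$. Collecting the terms, we find
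\[
\lim\frac{\mathcal G(\phi,\ab)}{\ep^2\ell^3}=\int_\Omega\Big(-r+\frac{1-\theta_*}2\beta_vr^2\Big)dx+\frac{\theta_*}2\|\kb+r\eb_3\|^2\,.
\]
We optimize over $v$ by \eqref{eq:beta} and over $\kb$ by \eqref{eq:N}, and get the bound $\mathcal J(r)$. The functions $r=\lambda^2$ are dense among the non-negative functions in $L^2(\Omega)$, so the lemma follows.
\end{proof}

\begin{lem}\label{lem:lb2}
Along the sequence in Assumption~\ref{assump}, let $(u,\ab)$ be configurations such that $u\in H^1_0(\ell\Omega)$, $|u|\leq1$ and, with $\rho=|u|^2$,
\begin{equation}\label{eq:apriori}
\|\mathcal D_{\ab}u\|^2+\|\cb\|^2+\|\rho\|^2\leq C\ep^2\ell^3\,.
\end{equation}
If $r_\ep:=\ep^{-1}\rho(\ell\,\cdot)\rightharpoonup r$ weakly in $L^2(\Omega)$, then $\liminf\|r_\ep\|^2\geq\bA\|r\|^2$.
\end{lem}
\begin{proof}
Fix $\delta\in(0,1)$, $R>2$ and a non-negative function $\zeta\in C_c(\Omega)$. Choose $\eta\in C_c^\infty(K_R)$ with $0\leq\eta\leq1$, $\eta=1$ in $K_{R-2}$, and $|\nabla\eta|$ bounded independently of $R$. For $y\in\ell\Omega$, consider the horizontal square $S_y=y+K_R\times\{0\}$ and the function $\eta_y=\eta(\cdot-y)$ on it.

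For a.e. $y$, the restrictions of $u$ and $(a_1,a_2)$ to $S_y$ are in $H^1$, and the planar curl of $(a_1,a_2)$ is $1-\ep+c_3$. By (G1) and (G2), we may write on $S_y$
\[
(a_1,a_2)=\Ab_0(\cdot-y)+\alpha_y+\nabla\varphi_y\,,\qquad\int_{S_y}|\alpha_y|^2\leq R^2\int_{S_y}(c_3-\ep)^2\,.
\]
We apply \eqref{eq:red} to the translate of $e^{-i\varphi_y}\eta_yu$, with $t=\ep\zeta(y/\ell)$. Using $|u|\leq1$, we get
\[
\int_{S_y}\Big[\frac{3t}\delta\Big(|\mathcal D_{\ab}u|^2+|\nabla\eta_y|^2\rho+R^2(c_3-\ep)^2\Big)-t\eta_y^2\rho+\frac12\rho^2\Big]\geq t^2R^2\frac{g(1-\delta)}{\delta^2}\,.
\]
Integrate over $y\in\ell\Omega$ and divide by $\ep^2R^2\ell^3$. We have $\int|\nabla\eta|^2\leq CR$, and \eqref{eq:apriori} implies $\int\rho\,dx\leq C\ep\ell^3$. So, by \eqref{eq:apriori}, the terms with the factor $3t/\delta$ contribute at most $C_\zeta\delta^{-1}(\ep+R^{-1}+\ep R^2)$. Since $\zeta$ is uniformly continuous, the contribution of $t\eta_y^2\rho$ converges to $R^{-2}\|\eta\|^2\int_\Omega\zeta r\,dx$. Therefore
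\[
\frac12\liminf\|r_\ep\|^2\geq\frac{\|\eta\|^2}{R^2}\int_\Omega\zeta r\,dx+\frac{g(1-\delta)}{\delta^2}\int_\Omega\zeta^2\,dx-\frac{C_\zeta}{\delta R}\,.
\]
Let $R\to\infty$ and then $\delta\to0$. By Theorem~\ref{thm:Ab}, the right side tends to $\int_\Omega\big(\zeta r-\zeta^2/(2\bA)\big)\,dx$. It remains to let $\zeta\to\bA r$ in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hc2}]
Let $(\phi,\ab)$ minimize $\mathcal G$. Put $\chi=\min\big(1,\dist(\cdot,\partial(\ell\Omega))\big)$, $u=\chi\phi\in H^1_0(\ell\Omega)$ and $\rho=|u|^2$. We test the Euler-Lagrange equation for $\phi$ with $\phi$ and with $\chi^2\phi$. Since $|\phi|\leq1$ and the set $\{\chi<1\}$ has volume $O(\ell^2)$, we obtain
\begin{equation}\label{eq:cut}
\mathcal G(u,\ab)-\mathcal G(\phi,\ab)=\int_{\ell\Omega}\Big(\frac12(1-\chi^2)^2|\phi|^4+|\nabla\chi|^2|\phi|^2\Big)dx\leq C\ell^2=o(\ep^2\ell^3)\,.
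\end{equation}
For the same reasons,
\begin{equation}\label{eq:cut2}
0\leq\int_{\ell\Omega}\big(|\phi|^2-\rho\big)\,dx\leq C\ell^2=o(\ep\ell^3)\,.
\end{equation}
The normal state has zero energy, so $\mathcal G(u,\ab)\leq o(\ep^2\ell^3)$. The only negative term in \eqref{eq:dec} is $-\ep\int\rho\,dx\geq-C\ep\ell^{3/2}\|\rho\|$. As $\theta\to\theta_*<1$, we deduce first that $\|\rho\|^2\leq C\ep^2\ell^3$, and then the rest of \eqref{eq:apriori}.

Along a subsequence, $r_\ep\rightharpoonup r\geq0$ in $L^2(\Omega)$. The operator $\mathcal N$ is bounded and non-negative, and it commutes with dilations. Hence \eqref{eq:dec}, \eqref{eq:cut} and Lemma~\ref{lem:lb2} give
\[
\liminf\ep^{-2}\ell^{-3}\,\mathcal G(\phi,\ab)\geq\mathcal J(r)\,.
\]
In view of Lemma~\ref{lem:ub2}, $r=r_*$. Thus the whole sequence $r_\ep$ converges weakly to $r_*$, and $\ep^{-2}\ell^{-3}\inf\mathcal G\to\mathcal J(r_*)$. Formula \eqref{eq:Hc2} now follows from \eqref{eq:cut2}.
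\end{proof}

\subsection{Ellipsoids}

\begin{proof}[Proof of Corollary~\ref{cor:ell}]
We have $\Delta U_\Omega=\mathbf 1_\Omega$ and $\mathcal N\mathbf 1_\Omega=\partial_3^2U_\Omega$.

(1) The number $B$ is well defined, because $nB+\frac12(1-n)f'(B)$ is continuous, strictly increasing and unbounded on $(0,\infty)$. Let $t=(h-nB)/(1-n)$. Then $2t=f'(B)$ if $B>0$, and $0<2t\leq f'(0^+)$ if $B=0$. Define
\[
\Hb=h\eb_3+(t-B)\nabla\partial_3U_\Omega\,,\qquad\Bb=\Hb-(t-B)\mathbf 1_\Omega\,\eb_3\,.
\]
The field $\Hb$ is a gradient, and $\Bb\in h\eb_3+\Ld$. In $\Omega$ we have $\nabla\partial_3U_\Omega=n\eb_3$, so $\Hb=t\eb_3$ and $\Bb=B\eb_3$. Thus \eqref{eq:law} holds, and $\Bb=\Bb_*$.

(2) Here $\theta_*=1/(2\kp^2)>0$. Since $\min\mathcal J<0$, the function $r_*$ is not zero. A positive constant $r$ minimizes $\mathcal J$ if and only if
\[
r\big((1-\theta_*)\bA+\theta_*\,\partial_3^2U_\Omega\big)=1\quad\text{in }\Omega\,.
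\]
This gives the stated formula for an ellipsoid. It also shows that $r_*$ is constant only if $\partial_3^2U_\Omega$ is constant in $\Omega$. If this is so for every orientation, then the Hessian of $U_\Omega$ is constant in $\Omega$. By a classical theorem going back to Dive (cf. \cite{DF, KM}), a smooth domain diffeomorphic to a ball, in which its own Newtonian potential is a quadratic polynomial, is an ellipsoid.
\end{proof}

\end{document}
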